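\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ph}{\varphi}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\amcm}{\textup{AM-CM}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Two-sided bell-shaped sequences: a short proof]{A short proof of the
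characterisation \\ of two-sided bell-shaped sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bell-shape, Pólya frequency sequence, completely monotone sequence,
Pick function}

\begin{abstract}
A nonnegative sequence indexed by the integers is called \emph{bell-shaped} if it
vanishes at infinity and, for each $n$, its $n$th difference has exactly $n$ sign
changes. Kwaśnicki and Wszoła identified these sequences with convolutions of Pólya
frequency sequences and absolutely monotone-then-completely monotone sequences, and
they described their generating functions. We give a short proof of this
characterisation. We approximate the generating function using an explicit rational
kernel, split each approximant into a rational function and a Pick function, and let
the two factors converge separately. This needs neither Post's inversion formula nor
a compactness theorem for signed measures. The original theorem also asserts that
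every admissible set of parameters comes from a bell-shaped sequence. We show that
this supplement is false as stated, and that it holds exactly under one further
integrability condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A smooth nonnegative function is bell-shaped when it vanishes at $\pm\infty$ and its
$n$th derivative has exactly $n$ sign changes for all $n \ge 0$.
Hirschman~\cite{hirschman} showed that such a function cannot have compact support.
Kwaśnicki~\cite{kwasnicki} constructed a large family of bell-shaped functions, and
Kwaśnicki and Simon~\cite{ks} proved that there are no others.

The discrete theory, with differences in place of derivatives, is due to Kwaśnicki
and Wszoła. They treated one-sided sequences in~\cite{kw1} and two-sided sequences
in~\cite{kw2}. The latter result has since been used to study first passage
locations of planar random walks~\cite{wszola}. Its proof, the only one we know of,
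rests on a new Post-type inversion formula, a detailed analysis of the boundary
arguments of certain approximants, and a long compactness lemma. The aim of this note
is to prove the result without these three components.

\subsection{Main results}

All sequences are real and indexed by $\Z$, and $\Delta a(k) = a(k+1) - a(k)$. Zero
terms are ignored when sign changes are counted. We call $a$ \emph{bell-shaped} if
$a \ge 0$, $a(k) \to 0$ as $|k| \to \infty$, and $\Delta^n a$ has exactly $n$ sign
changes for every $n \ge 0$. A nonzero sequence $b$ is a \emph{Pólya frequency
sequence} if the matrix $(b(k-l))_{k,l \in \Z}$ has no negative minor. A nonzero
sequence $c$ is \emph{absolutely monotone-then-completely monotone} (\amcm) if both
$d(k) = c(k)$ and $d(k) = c(-k)$ satisfy $(-\Delta)^n d(k) \ge 0$ for all
$n, k \ge 0$.

Let $\HH$ be the open upper half-plane, $\T$ the unit circle, and
$\Gamma = \T \cap \HH$. We say that $a$ \emph{has generating function} $F$ if
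$\sum_k a(k) z^k$ converges for all $z \in \T \setminus \{1\}$ and its sum equals $F$
on $\Gamma$. Convergence may refer either to symmetric partial sums or to both halves
of the series: we only ever assume the former, and we always prove the latter. For a
real Borel function $\ph$ and $z \in \HH$, put
\[
 E[\ph](z) = \exp \int_{-\infty}^\infty
 \biggl(\frac{1}{s-z} - \frac{s}{s^2+1}\biggr) \ph(s) \, ds .
\]

\begin{definition}
A function $F$ on $\HH$ is \emph{admissible} if
\begin{equation}\label{eq:main}
 F(z) = \exp(\beta^+ z + \beta^-/z + \lambda) \, E[\ph](z) ,
\end{equation}
where $\beta^\pm \ge 0$, $\lambda \in \R$, and:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $\ph$ is integer-valued and nonincreasing on $(-\infty, 0)$;
\item on $(0, \infty)$ we have $\tilde\ph \le \ph \le \tilde\ph + 1$ for some
 integer-valued nondecreasing $\tilde\ph$;
\item $\ph \le 0$ on $(0,1)$ and $\ph \ge 0$ on $(1, \infty)$;
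\item $\ph(s)/(s^2+1)$ is integrable over $\R$;
\item $(z-1) F(z) \to 0$ as $z \to 1$ along $\Gamma$.
\end{enumerate}
\end{definition}

\begin{theorem}[Kwaśnicki and Wszoła, Theorem~1.1 in~\cite{kw2}]\label{thm:main}
For a sequence $a$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $a$ is bell-shaped;
\item $a = b * c$, where $b$ is a summable Pólya frequency sequence and $c$ is an
 \amcm{} sequence which tends to zero at $\pm\infty$;
\item $a$ has an admissible generating function.
\end{enumerate}
\end{theorem}

The statement in~\cite{kw2} ends with a supplement: every admissible $F$ corresponds
to a unique bell-shaped sequence. Uniqueness is correct, but existence can fail
(Example~\ref{ex}). We prove the following sharp version instead.

\begin{theorem}\label{thm:exist}
An admissible function $F$ is the generating function of a bell-shaped sequence if
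and only if
\begin{equation}\label{eq:extra}
 \int_0^\pi |\re F(e^{it})| \, dt < \infty .
\end{equation}
In this case the sequence is unique.
\end{theorem}

Condition~\eqref{eq:extra} is the counterpart of an assumption which is present in
the continuous theory; see Theorem~1.1 in~\cite{kwasnicki}. It is automatic when $F$
is bounded on $\Gamma$, so results about probability distributions are not affected.

\subsection{An example}

\begin{example}\label{ex}
For $z = \varrho e^{i\theta} \in \HH$, let
\[
 x = i(z^{-1/2} - z^{1/2})
 = (\varrho^{-1/2} + \varrho^{1/2}) \sin\tfrac{\theta}{2}
 + i (\varrho^{-1/2} - \varrho^{1/2}) \cos\tfrac{\theta}{2} ,
\]
and define $F$ by
\[
 \frac{1}{F(z)} = x \log\biggl(1 + \frac{1}{x}\biggr) = \int_0^1 \frac{x}{x+r} \, dr .
\]
Since $\re x > 0$, the integrand has positive real part, and its imaginary part has
the sign of $\im x$. Hence $\re F > 0$, and $\im F(z)$ has the sign of $|z| - 1$.
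Moreover, $F$ has positive boundary values on $(-\infty, 0)$. The exponential
representation of $iF$ (Section~\ref{sec:pick}) and the equality $E[\frac12] = i$
give $F = e^\lambda E[\ph]$, with $\ph = 0$ on $(-\infty,0)$,
$-\frac12 \le \ph \le 0$ on $(0,1)$, and $0 \le \ph \le \frac12$ on $(1,\infty)$.
Thus (i)--(iv) hold, with $\tilde\ph = -\ind_{(0,1)}$.

On $\Gamma$ we have $x = |z-1|$, so $F(e^{it}) \sim 1/(t \log(1/t))$ as $t \to 0^+$.
Therefore (v) holds and~\eqref{eq:extra} fails. By Theorem~\ref{thm:exist}, no
bell-shaped sequence corresponds to $F$.
\end{example}

The gap in~\cite{kw2} lies in the converse part of Lemma~2.2 there, where two
measures $\mu_\pm$ are taken to be finite. This amounts to~\eqref{eq:finite} below.

\subsection{Relation to earlier proofs}

The substance of Theorem~\ref{thm:main} is the implication (a)~$\Rightarrow$~(c). We
keep the basic device of~\cite{ks,kw1,kw2}, which has its roots in~\cite{hirschman}:
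$\Delta^n a$ is multiplied by a polynomial with the same sign changes, and this turns
its Cauchy transform into a Pick function. Our approximants $G_n$ are a minor variant
of those in~\cite{kw2}. We treat them differently in three ways.
\begin{itemize}[leftmargin=2em]
\item We define $G_n$ by replacing $z^k$ with a rational function which is bounded
 by $1$ on $\Gamma$ and tends to $z^k$. Dominated convergence then takes the place of
 the inversion formula (Proposition~2.4 and Appendix~A in~\cite{kw2}).
\item We factorise $G_n$ before passing to the limit. In the continuous case the
 right factors appear by themselves, but for sequences they do not; see Remark~1.2
 in~\cite{kw1}. We move a rational piece from one factor to the other, and then we
 only need to know that $G_n$ has no negative poles. This replaces Steps~5--8 in the
 proof of Theorem~3.4 in~\cite{kw2}.
\item The two factors converge separately, one by weak-$*$ compactness in $L^\infty$
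 and the other by an elementary estimate of finite products. This replaces the
 compactness result for signed measures (Lemma~2.5 in~\cite{kw2}).
\end{itemize}
Rational functions similar to ours were used by Borodin and Olshanski~\cite{bo} in
their work on totally positive sequences. Lemma~\ref{lem:closed} is a classical
argument of Laguerre--Pólya type, and a similar estimate of the modulus appears
in~\cite{bo}. Lemmas~\ref{lem:rolle}, \ref{lem:moments} and~\ref{lem:dict} and
Theorem~\ref{thm:ba} follow~\cite{kw1,kw2}. We prove all of them here, and no result
on bell-shape is assumed.

\subsection{Organisation of the paper}

Section~\ref{sec:pre} states the classical facts that we use and proves five short
lemmas. In Section~\ref{sec:easy} we prove (b)~$\Rightarrow$~(a),
(c)~$\Rightarrow$~(b) and Theorem~\ref{thm:exist}. The implication
(a)~$\Rightarrow$~(c) is proved in Section~\ref{sec:hard}.

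\section{Preliminaries}\label{sec:pre}

\subsection{Pick functions}\label{sec:pick}

A \emph{Pick function} is a holomorphic function $S$ on $\HH$ with $\im S \ge 0$. The
nonzero Pick functions are exactly the functions $S = e^\lambda E[\psi]$ with
$\lambda \in \R$ and $0 \le \psi \le 1$, and $\pi\psi(s)$ is the limit of
$\Arg S(s+it)$ as $t \to 0^+$ for almost every $s$; see Chapter~II
in~\cite{donoghue}. Direct integration gives
\begin{equation}\label{eq:interval}
 E[\ind_{(p,q)}](z) = \sqrt{\frac{1+p^2}{1+q^2}} \; \frac{q-z}{p-z}
 \qquad (p < q) ,
\end{equation}
and infinite endpoints are covered by taking limits. In particular,
$E[\ind_{(-\infty,0)}](z) = z$ and $E[\ind_{(0,\infty)}](z) = -1/z$.

Let $\cS$ be the set of functions $E[\psi]$ with $0 \le \psi \le \ind_{(0,\infty)}$.
Each $H \in \cS$ extends to a zero-free holomorphic function on
$\C \setminus [0,\infty)$ which is positive on $(-\infty,0)$. A Pick function with
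these properties has the Stieltjes representation
\begin{equation}\label{eq:stieltjes}
 H(z) = \int_{[0,\infty]} \frac{1+s}{s-z} \, \mu(ds)
\end{equation}
for a finite nonzero measure $\mu \ge 0$; see the Appendix in~\cite{kn}. Here and
below, integrands are extended to $s = \infty$ by continuity.

\begin{lemma}\label{lem:S}
Every sequence in $\cS$ has a subsequence which converges, locally uniformly in
$\HH$, to an element of $\cS$. For each $H \in \cS$, the function $(z-1)/H(z)$ is
bounded on $\T \setminus \{1\}$.
\end{lemma}

\begin{proof}
The functions $\psi$ in the definition of $\cS$ form a weak-$*$ sequentially compact
subset of $L^\infty(\R)$, and the kernel in the definition of $E$ depends continuously
on $z \in \HH$ as an element of $L^1(\R)$. This gives the first claim.

If $H = E[\psi]$, then $1/H(z) = -z \tilde H(z)$, where
$\tilde H = E[\ind_{(0,\infty)} - \psi] \in \cS$. For $z \in \T$ and $s \ge 0$,
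\[
 |s-z|^2 = (s-1)^2 + s |z-1|^2 \ge \tfrac14 (1+s)^2 |z-1|^2 .
\]
So $(z-1) \tilde H(z)$ is bounded on $\T \setminus \{1\}$ by~\eqref{eq:stieltjes}.
\end{proof}

\subsection{Sequences and generating functions}\label{sec:gen}

Suppose that $a(k) \to 0$ as $|k| \to \infty$, and let $z \in \T \setminus \{1\}$.
Summation by parts shows that
\begin{equation}\label{eq:abel}
 (1 - 1/z) \sum_k a(k) z^k = -\sum_k \Delta a(k) z^k ,
\end{equation}
and that each series converges if the other one does.

Condition (c) makes no assumption on the sequence beyond convergence of its series,
so we need two standard facts from Chapter~IX in~\cite{zygmund}. Suppose that the
symmetric partial sums of $\sum_k d(k) z^k$ converge at all but finitely many points
of $\T$. Then $d(k) \to 0$ as $|k| \to \infty$ (the Cantor--Lebesgue theorem). If the
sum is a bounded function, then $d(k)$ are its Fourier coefficients (the uniqueness
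theorem for trigonometric series).

\begin{lemma}\label{lem:rolle}
Let $a$ be a nonzero nonnegative sequence which tends to zero at $\pm\infty$. For
every $n \ge 0$ there are $k_0 < \ldots < k_n$ such that
$(-1)^j \Delta^n a(k_j) > 0$ for all $j$.
\end{lemma}

\begin{proof}
The case $n = 0$ is clear. Given such points for $d = \Delta^n a$, choose
$k_{-1} < k_0$ and $k_{n+1} > k_n$ so far away that
$(-1)^j (d(k_j) - d(k_{j-1})) > 0$ for $j = 0, \ldots, n+1$. Then $(-1)^j \Delta d$
is positive somewhere in $[k_{j-1}, k_j)$.
\end{proof}

\begin{lemma}\label{lem:moments}
If $a$ is bell-shaped, $n \ge 1$, and $p$ is a polynomial of degree less than $n$,
then $\sum_k p(k) \Delta^n a(k)$ converges absolutely and its sum is zero.
\end{lemma}

\begin{proof}
Near each of $\pm\infty$, every $\Delta^j a$ has constant sign and tends to zero
monotonically. Hence, for large $k$ and $m = \lceil k/2 \rceil$,
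\[
 \frac{k}{2} \, |\Delta^{j+1} a(k)| \le \sum_{l=m}^{k} |\Delta^{j+1} a(l)|
 \le |\Delta^j a(m)| .
\]
By induction, $k^j \Delta^j a(k) \to 0$ as $k \to \infty$, and by symmetry also as
$k \to -\infty$. Now take $p$ real and write
\[
 p(k) \Delta^n a(k) = \Delta(p \, \Delta^{n-1} a)(k) - \Delta p(k) \, \Delta^{n-1} a(k+1) .
\]
The first term on the right telescopes to zero. The second one vanishes if $n = 1$,
and otherwise it sums to zero by induction on $n$. The convergence is absolute,
because both tails converge and their terms are eventually of constant sign.
\end{proof}

\subsection{Pólya frequency sequences}\label{sec:pf}

A finite matrix with no negative minors does not increase the number of sign changes
of a vector; see Chapter~5 in~\cite{karlin}. By truncating and passing to the limit,
we see that convolution with a summable Pólya frequency sequence does not increase
the number of sign changes of a bounded sequence.

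By an \emph{Edrei product} we mean a function
\begin{equation}\label{eq:edrei}
 B(z) = z^m \exp(\beta^+ z + \beta^-/z + \lambda) \prod_{j=1}^\infty
 \frac{(1 + \gamma_j^+ z)(1 + \gamma_j^-/z)}{(1 - \delta_j^+ z)(1 - \delta_j^-/z)} \, ,
\end{equation}
where $m \in \Z$, $\beta^\pm \ge 0$, $\lambda \in \R$, and $\gamma_j^\pm$,
$\delta_j^\pm$ are summable sequences with values in $[0,1]$. We call it
\emph{finite} if $\beta^\pm = 0$ and only finitely many $\gamma_j^\pm$,
$\delta_j^\pm$ are nonzero.

Note that $\delta_j^\pm = 1$ is allowed, and then $B$ has a pole at $1$. Otherwise
$B$ is holomorphic near $\T$, $B(1) > 0$, and the Laurent coefficients of $B$ on $\T$
form a summable Pólya frequency sequence. This is the elementary half of Edrei's
theorem~\cite{edrei}; see also Chapter~8 in~\cite{karlin}. The deep converse half is
not used in this paper.

\begin{lemma}\label{lem:closed}
Suppose that finite Edrei products $B_n$ converge, locally uniformly on $\Gamma$, to
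a function which is not identically zero. Then the limit coincides on $\Gamma$ with
an Edrei product.
\end{lemma}

\begin{proof}
Choose a closed arc $I \subset \Gamma$ on which the limit has no zeroes. Denote its
endpoints by $z_1, z_2$, so that $\kappa = \frac12 \re(z_1 - z_2) > 0$. For
$r \in [0,1]$,
\[
 |1 + r z_1|^2 - |1 + r z_2|^2 = |1 - r z_2|^2 - |1 - r z_1|^2 = 4 \kappa r ,
\]
and each of the four squares is at most $4$. Thus, a factor in~\eqref{eq:edrei} with
parameter $r$ contributes at least $1 + \kappa r$ to $|B_n(z_1)/B_n(z_2)|^2$. This
ratio is bounded in $n$, so the sum of all parameters $\gamma_j^\pm, \delta_j^\pm$ of
$B_n$ is bounded by a constant $M$.

Let $r_{n,j}$, $j \ge 1$, be any of the four parameter sequences of $B_n$, arranged
in nonincreasing order, so that $r_{n,j} \le M/j$. Pass to a subsequence along which
$r_{n,j} \to r_j$ for every $j$ and $\sum_j r_{n,j}$ converges. By Fatou's lemma, the
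latter limit equals $\beta + \sum_j r_j$ with $\beta \ge 0$. Locally uniformly in
$w \in \C$,
\[
 \prod_j (1 + r_{n,j} w)
 = e^{w \sum_j r_{n,j}} \prod_j (1 + r_{n,j} w) e^{-r_{n,j} w}
 \longrightarrow e^{\beta w} \prod_j (1 + r_j w) ,
\]
because the $j$th factor of the middle product is $1 + O(j^{-2})$, uniformly in $n$.
Apply this to the four sequences, with $w = z$, $1/z$, $-z$ and $-1/z$. We find that
$e^{-\lambda_n} z^{-m_n} B_n(z)$ converges to an Edrei product, locally uniformly on
$\Gamma$.

Consequently, $e^{\lambda_n} z^{m_n}$ converges uniformly on $I$ to a zero-free
function. So $\lambda_n$ converges, and $z^{m_{n+1} - m_n} \to 1$ uniformly on $I$. A
nonzero power of $z$ maps $I$ onto an arc at least as long as $I$, and therefore
$m_n$ is eventually constant.
\end{proof}

\subsection{Admissible functions as products}

\begin{lemma}\label{lem:dict}
A function $F$ on $\HH$ has the form~\eqref{eq:main}, with \textup{(i)--(iv)}, if and
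only if
\begin{equation}\label{eq:BH}
 (1 - 1/z) F(z) = B(z) H(z)
\end{equation}
for an Edrei product $B$ and a function $H \in \cS$.
\end{lemma}

\begin{proof}
By~\eqref{eq:interval}, Edrei products are exactly the functions
$\exp(\beta^+ z + \beta^-/z + \lambda) E[\chi](z)$, where
\[
 \chi = m \ind_{(-\infty,0)} + \sum_j \bigl( \ind_{(-\infty, -1/\gamma_j^+)}
 - \ind_{(-\gamma_j^-, 0)} + \ind_{(1/\delta_j^+, \infty)} - \ind_{(0, \delta_j^-)} \bigr)
\]
and $1/0 = \infty$. The four kinds of intervals in the sum lie in $(-\infty,-1)$,
$(-1,0)$, $(1,\infty)$ and $(0,1)$, respectively. An interval with parameter $r$ has
measure $\arctan r$ with respect to $ds/(s^2+1)$. Hence, up to null sets, these
$\chi$ are precisely the integer-valued functions which are nondecreasing on
$(0,\infty)$ and satisfy (i), (iii) and (iv). To recover the parameters from such a
function, take $m = \chi(-1)$ and consider level sets.

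Since $1 - 1/z = \sqrt{2} \, E[\ind_{(0,1)}](z)$, it remains to check that, up to
null sets, $\ph$ satisfies (i)--(iv) if and only if
\[
 \ph + \ind_{(0,1)} = \chi + \psi
\]
with $\chi$ as above and $0 \le \psi \le \ind_{(0,\infty)}$. Given $\chi$ and $\psi$,
condition (ii) holds with $\tilde\ph = \chi - \ind_{(0,1)}$, and the other three are
clear. Given $\ph$, let $\chi = \ph$ on $(-\infty,0)$,
$\chi = \min\{\tilde\ph + 1, 0\}$ on $(0,1)$, and $\chi = \max\{\tilde\ph, 0\}$ on
$[1,\infty)$. By (ii) and (iii), $\psi = \ph + \ind_{(0,1)} - \chi$ lies between $0$
and $\ind_{(0,\infty)}$ almost everywhere. In particular, $\chi$ satisfies (iv).
\end{proof}

\section{Proof of the main results}

\subsection{Convolutions and admissible functions}\label{sec:easy}

The first result is the implication (b)~$\Rightarrow$~(a).

\begin{theorem}\label{thm:ba}
If $a = b * c$ as in Theorem~\ref{thm:main}\textup{(b)}, then $a$ is bell-shaped.
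\end{theorem}

\begin{proof}
The sequence $a$ is nonnegative and nonzero, and it tends to zero by dominated
convergence. By Lemma~\ref{lem:rolle}, $\Delta^n a$ has at least $n$ sign changes. On
the other hand, $\Delta^n c(k) \ge 0$ for $k \le -n$ and $(-1)^n \Delta^n c(k) \ge 0$
for $k \ge 0$, so $\Delta^n c$ has at most $n$ sign changes. The same is then true of
$\Delta^n a = b * \Delta^n c$.
\end{proof}

The next result yields (c)~$\Rightarrow$~(b). Together with Theorem~\ref{thm:ba}, it
also proves Theorem~\ref{thm:exist}.

\begin{theorem}\label{thm:cb}
Let $F$ be admissible. If~\eqref{eq:extra} holds, then $F$ is the generating function
of a convolution $b * c$ as in Theorem~\ref{thm:main}\textup{(b)}. If some sequence
has generating function $F$, then it is the only such sequence, and~\eqref{eq:extra}
holds.
\end{theorem}

\begin{proof}
\emph{Step 1.} Take $B$ and $H$ as in~\eqref{eq:BH}, and put $C(z) = z H(z)/(z-1)$.
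The formula $F = BC$ extends $F$ continuously to $\T \setminus \{1\}$, with
$F(\bar z) = \overline{F(z)}$. By (v), $B(z) H(z) \to 0$ as $z \to 1$ along $\T$. In
view of Lemma~\ref{lem:S}, this rules out a pole of $B$ at $1$. Hence $B$ is the
generating function of a summable Pólya frequency sequence $b$, it is holomorphic
near $\T$, and $B(1) > 0$. It follows that $H(z) \to 0$ as $z \to 1$ along $\T$. In
particular, $H$ is bounded on $\T \setminus \{1\}$, and so is
\[
 F(z) - B(1) C(z) = z \, \frac{B(z) - B(1)}{z-1} \, H(z) .
\]

\emph{Step 2.} For $z \in \T \setminus \{1\}$ we have $z/(z-1) = (1-z)/|1-z|^2$ and
$\re((1-z)(s - \bar z)) = \frac12 (1+s) |1-z|^2$. Thus, by~\eqref{eq:stieltjes},
\[
 \re C(z) = \frac12 \int_{[0,\infty]} \frac{(1+s)^2}{|s-z|^2} \, \mu(ds) \ge 0 .
\]
The mean of $|s-z|^{-2}$ over $z \in \T$ is $1/|1-s^2|$. By Step~1 and Tonelli's
theorem, $\re F$ is bounded below on $\T \setminus \{1\}$, and~\eqref{eq:extra} is
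equivalent to
\begin{equation}\label{eq:finite}
 \int_{[0,\infty]} \frac{1+s}{|1-s|} \, \mu(ds) < \infty .
\end{equation}

\emph{Step 3.} Assume~\eqref{eq:finite}. Then $\nu(ds) = (1+s) |1-s|^{-1} \mu(ds)$ is
a finite nonzero measure with no mass at $1$, and
\[
 H(z) = \int_{(1,\infty]} \frac{s-1}{s-z} \, \nu(ds)
 - \int_{[0,1)} \frac{1-s}{z-s} \, \nu(ds) .
\]
For $z \in \T$ both integrands are bounded by $1$. Letting $z \to 1$, we obtain
$\nu((1,\infty]) = \nu([0,1))$. Therefore the formulae
\[
 c(k) = \int_{(1,\infty]} s^{-k} \, \nu(ds) , \qquad
 c(-k) = \int_{[0,1)} s^k \, \nu(ds) \qquad (k \ge 0)
\]
agree at $k = 0$. They define an \amcm{} sequence which tends to zero. Summing
geometric series, we get $H(z) = -\sum_k \Delta c(k) z^k$ on $\T \setminus \{1\}$,
with absolute convergence. Hence $B(z) H(z) = -\sum_k \Delta(b * c)(k) z^k$.
By~\eqref{eq:abel} and~\eqref{eq:BH}, $b * c$ has generating function $F$.

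\emph{Step 4.} Now let $a$ be any sequence with generating function $F$. It tends to
zero by the Cantor--Lebesgue theorem. By~\eqref{eq:abel}, the series
$-\sum_k \Delta a(k) z^k$ converges to the bounded function $BH$ on
$\T \setminus \{-1, 1\}$. The uniqueness theorem gives
\[
 a(j) - a(j+1) = \frac{1}{2\pi} \int_{-\pi}^{\pi}
 (e^{-ijt} - e^{-i(j+1)t}) F(e^{it}) \, dt .
\]
Since $a$ tends to zero, this determines $a$. Summing over $0 \le j < k$ and
subtracting the sum over $-k \le j < 0$, we find that
\[
 2a(0) - a(k) - a(-k) = \frac{2}{\pi} \int_0^\pi (1 - \cos kt) \re F(e^{it}) \, dt .
\]
Choose $M$ so that $\re F + M \ge 0$ on $\Gamma$. For $\varepsilon \in (0,\pi)$ and
$k \ge 1$,
\[
 \int_\varepsilon^\pi (1 - \cos kt) (\re F(e^{it}) + M) \, dt
 \le \frac{\pi}{2} \bigl(2a(0) - a(k) - a(-k)\bigr) + \pi M .
\]
Let $k \to \infty$, using the Riemann--Lebesgue lemma, and then let
$\varepsilon \to 0^+$. This proves~\eqref{eq:extra}.
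\end{proof}

\subsection{Generating functions of bell-shaped sequences}\label{sec:hard}

It remains to prove (a)~$\Rightarrow$~(c).

\begin{theorem}\label{thm:ac}
Every bell-shaped sequence $a$ has an admissible generating function.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moments}, $\Delta a$ is summable and its sum is zero. Thus,
\[
 G(z) = -\sum_k \Delta a(k) z^k
\]
is continuous on $\T$ and $G(1) = 0$. Since $\Delta a$ is real and nonzero, $G$ is
not identically zero on $\Gamma$. By~\eqref{eq:abel}, $a$ has generating function
$F(z) = G(z)/(1 - 1/z)$, and (v) holds. In view of Lemma~\ref{lem:dict}, it suffices
to show that $G = BH$ on $\Gamma$, with an Edrei product $B$ and $H \in \cS$. We do
this in four steps.

\emph{Step 1.} For $n \ge 1$, put
\[
 u = \frac{n}{z-1} \, , \qquad Q(u) = u(u+1) \cdots (u+n-1) , \qquad
 r_n(k) = \frac{Q(u)}{Q(u-k)} \, .
\]
Then $r_n(0) = 1$ and
\[
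 \frac{r_n(k)}{r_n(k-1)} = \frac{u-k+n}{u-k} = \frac{nz - k(z-1)}{n - k(z-1)} \, .
\]
The last expression shows that, for each fixed $k$, $r_n(k) \to z^k$ uniformly on
$\Gamma$. Furthermore, for $z \in \Gamma$ we have $\re u = -n/2$, so that
$|u-k+n|^2 - |u-k|^2 = -2nk$. Hence $|r_n(k)|$ is largest at $k = 0$, that is,
$|r_n(k)| \le 1$. By dominated convergence,
\[
 G_n(z) := -\sum_k \Delta a(k) \, r_n(k) \longrightarrow G(z)
 \qquad \text{uniformly on $\Gamma$.}
\]

\emph{Step 2.} Insert the partial fraction expansion
\[
 \frac{(n-1)!}{Q(u-k)} = \sum_{j=0}^{n-1} \binom{n-1}{j} \frac{(-1)^j}{u-k+j}
\]
into the definition of $G_n$, and shift the index $k$ by $j$. This gives
\begin{equation}\label{eq:Gn}
 G_n(z) = \frac{Q(u)}{(n-1)!} \sum_k \frac{(-\Delta)^n a(k)}{u-k} \, ,
\end{equation}
which is a meromorphic function of $u \in \C$. The half-line $z < 0$ corresponds to
$-n < u < 0$, and every integer in this interval is a zero of $Q$. Therefore
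\emph{$G_n$ has no poles in $(-\infty,0)$.}

The nonzero terms of $(-\Delta)^n a$ form $n+1$ blocks of constant sign, and by
Lemma~\ref{lem:rolle} the last block is positive. Let $P$ be a monic polynomial of
degree $n$ whose zeroes are half-integers separating these blocks. Then
\[
 w(k) = \frac{P(k) \, (-\Delta)^n a(k)}{(n-1)!}
\]
is nonnegative and not identically zero. Since $(P(u) - P(k))/(u-k)$ is a polynomial
in $k$ of degree $n-1$, Lemma~\ref{lem:moments} turns~\eqref{eq:Gn} into
\[
 G_n(z) = \frac{Q(u)}{P(u)} \, S_n(z) , \qquad \text{where} \quad
 S_n(z) = \sum_k \frac{w(k)}{u-k} \, .
\]
The series converges absolutely, by the same lemma. If $z \in \HH$, then $\im u < 0$,
and so $S_n$ is a nonzero Pick function of $z$.

\emph{Step 3.} Write $S_n = e^{\lambda_n} E[\psi_n]$. As a function of $u$, $S_n$ is
meromorphic in $\C$ and real on $\R$, and it has finitely many zeroes and poles in
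$[-n, 0]$. Hence, on $(-\infty,0)$, $\psi_n$ is almost everywhere equal to the
indicator of $\{S_n < 0\}$, which is a finite union of intervals. Split $S_n$ as
$T_n H_n$, where
\[
 T_n = e^{\lambda_n} E[\psi_n \ind_{(-\infty,0)}] , \qquad
 H_n = E[\psi_n \ind_{(0,\infty)}] \in \cS .
\]
By~\eqref{eq:interval}, $T_n$ is rational, its zeroes and poles lie in $(-\infty,0]$,
and $T_n(1) > 0$. We obtain
\[
 G_n = B_n H_n , \qquad \text{where} \quad B_n(z) = \frac{Q(u)}{P(u)} \, T_n(z) .
\]
The function $B_n$ is rational. Its zeroes in $\C$ lie in $(-\infty,0]$, and its
poles are real. It has no negative poles, because $G_n$ has none and $H_n$ is
holomorphic and positive on $(-\infty,0)$. Finally, $B_n(1) = T_n(1) > 0$, because
$P$ and $Q$ are monic and of the same degree.

Each linear factor of the numerator or denominator of $B_n$ is thus, up to a constant
and a power of $z$, of the form $1 + \gamma z^{\pm 1}$ or $1 - \delta z^{\pm 1}$,
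respectively, with $\gamma \in [0,1]$ and $\delta \in [0,1)$. Since $B_n(1) > 0$, the
overall constant is positive. In other words, $B_n$ is a finite Edrei product.

\emph{Step 4.} By Lemma~\ref{lem:S}, along a subsequence $H_n$ converges locally
uniformly to some $H \in \cS$, and $H$ has no zeroes. By Step~1, $B_n = G_n/H_n$
converges to $G/H$ locally uniformly on $\Gamma$. By Lemma~\ref{lem:closed}, $G/H$
coincides on $\Gamma$ with an Edrei product $B$. Thus $G = BH$ on $\Gamma$, as
required.
\end{proof}

\end{document}
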